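\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor={blue}}

\numberwithin{equation}{section}
\newtheorem*{arc}{The Auslander-Reiten Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\tac{(\mathbf{tac})}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
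\title[Bounded Betti Numbers, Rank One, and the Auslander-Reiten Conjecture]{On Bounded Betti Numbers, Rank One, and the Auslander-Reiten Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Auslander-Reiten conjecture holds for modules with bounded Betti numbers over every commutative Noetherian local ring. Over a Cohen-Macaulay ring, the Betti numbers of a counterexample must tend to infinity. In the graded setting we prove the conjecture for all homogeneous ideals in reduced $(S_2)$ rings, with no Gorenstein or total acyclicity hypothesis. We also show that an explicit finite number of vanishing self-extension modules suffices in Lyle's theorem on reduced graded Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring. This paper concerns the commutative form of a conjecture from \cite{AR75}.

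\begin{arc}
A finitely generated $R$-module $M$ is projective as soon as $\Ext^{i>0}_R(M,M\oplus R)=0$.
\end{arc}

The original conjecture for Artin algebras was recently disproved by a noncommutative example \cite{Op26}. In commutative algebra, two strengthenings have also failed. Vanishing of $\Ext^1_R(M,M)$ does not force a torsion-free module over a one-dimensional Gorenstein domain to be free \cite{CGI26,Ph26}. Vanishing of $\Ext^1_R(M,M)$ and $\Ext^2_R(M,M)$ does not force freeness over an Artinian Gorenstein ring \cite{BM26}. On the positive side, Lyle \cite{Ly26} proved the conjecture for generically free graded modules over positively graded rings satisfying $\tac$, the condition that every acyclic complex of finitely generated projective modules has an acyclic dual. This includes all graded modules over reduced Gorenstein graded rings.

We ask what can be proved without $\tac$, without a grading, or with fewer vanishing conditions. Our main result places no restriction on the ring.

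\begin{theorem}\label{thm1intro}
Let $R$ be a local ring of dimension $d$, and set $c=d-\depth R$. Let $M$ be a finitely generated $R$-module with $\Ext^{i>0}_R(M,R)=0$. Suppose that $\Ext^i_R(M,M)=0$ for $1\le i\le d+1$ and for all $i\gg0$. If $M$ is not free, then
\[\lim_{i\to\infty}\bigl(\beta_i(M)+\beta_{i+1}(M)+\cdots+\beta_{i+c}(M)\bigr)=\infty .\]
\end{theorem}

In particular, we obtain the following case of the conjecture.

\begin{theorem}\label{boundedintro}
Let $R$ be a local ring and let $M$ be a finitely generated $R$-module with $\Ext^{i>0}_R(M,M\oplus R)=0$. If the Betti numbers of $M$ are bounded, then $M$ is free. When $R$ is Cohen-Macaulay, it is enough that they have a bounded subsequence.
\end{theorem}

The conjecture is known for modules of finite complete intersection dimension \cite{AB00} and, more generally, for modules of reducible complexity \cite{Be07}. Those arguments use self-extensions that lower the growth of the resolution. Bounded Betti numbers do not obviously supply such extensions, since a bounded resolution need not be periodic \cite{GP90}; resolutions of this kind underlie the counterexamples to Auslander's condition in \cite{JS04}. We use a semicontinuity argument instead. Its model is Voigt's lemma that rigid representations have open orbits \cite{Ga75}, which gives Theorem~\ref{thm1intro} for finite-dimensional algebras over an algebraically closed field. Related geometric methods were used over commutative rings in \cite{DS17,NS17}. Our proof covers every dimension and depth, as well as mixed characteristic.

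Our second result removes $\tac$ from Lyle's theorem for modules of rank one, and also applies to some modules that are not generically free. We write $e(-)$ for the multiplicity defined in Section~\ref{sectionprelim}.

\begin{theorem}\label{thm2intro}
Let $R$ be a positively graded algebra over a field $k$ satisfying Serre's condition $(S_2)$. Let $M$ be a finitely generated graded torsion-free $R$-module with $e(M)\le e(R/\Ann M)$. Assume that $M$ is generically free or that $\chr k\ne2$. If $\Ext^{i>0}_R(M,M\oplus R)=0$, then $M$ is free.
\end{theorem}

Thus the conjecture holds for every homogeneous ideal in a reduced graded $(S_2)$ ring. When $\chr k\ne2$, it holds for every graded semidualizing module over a graded $(S_2)$ ring. For the canonical module this recovers the graded case of Tachikawa's conjecture as proved in \cite{LMS22}, from which we borrow the use of the second exterior power of a resolution.

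Finally, the examples of \cite{CGI26,Ph26} show that one vanishing self-extension module is not enough in Lyle's Gorenstein theorem. We show that finitely many are, with a bound independent of the rank.

\begin{theorem}\label{thm3intro}
Let $R$ be a positively graded Gorenstein algebra of dimension $d$ over a field. Let $s$ be the socle degree of the quotient of $R$ by a homogeneous system of parameters. Let $M$ be a generically free, maximal Cohen-Macaulay graded $R$-module generated in degrees between $0$ and $g$. If $\Ext^i_R(M,M)=0$ for $1\le i\le 2g+2s+d$, then $M$ is free.
\end{theorem}

These results fall short of the main question. We have not decided the conjecture for all commutative Gorenstein rings, or for ungraded Gorenstein domains, and we have not removed $\tac$ from Lyle's theorem in higher rank.

Section~\ref{sectionprelim} fixes notation and records two standard computations. Theorems~\ref{thm1intro} and~\ref{boundedintro} are proved in Section~\ref{sectionbounded}, Theorem~\ref{thm2intro} in Section~\ref{sectionrank}, and Theorem~\ref{thm3intro} in Section~\ref{sectionfinite}.

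\section{Preliminaries}\label{sectionprelim}

In what follows $(R,\m,k)$ is a commutative Noetherian ring of dimension $d$. It is either local, or positively graded with $R_0=k$ and irrelevant ideal $\m$. Modules are finitely generated unless stated otherwise, and graded when $R$ is. We write $\ell$ for length and $(-)^*=\Hom_R(-,R)$.

Complexes are indexed homologically, with $H^i=H_{-i}$ and shift $\Sigma$. If $F$ is the minimal free resolution of $M$, then $\beta_i(M)$ is the rank of $F_i$ and $\Omega^iM=\coker(F_{i+1}\to F_i)$. For a bounded complex $Z$ we put $\Ext^n_R(M,Z)=H^n(\Hom_R(F,Z))$.

\begin{defn}
A module $M$ is \emph{torsion-free} if $\Ass M\subseteq\Ass R$, and \emph{generically free} if $M_\p$ is free for each $\p\in\Ass R$. It is \emph{semidualizing} if the homothety $R\to\Hom_R(M,M)$ is bijective and $\Ext^{i>0}_R(M,M)=0$.
\end{defn}

\begin{lemma}\label{koszulmodel}
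Let $R$ be local, set $c=d-\depth R$, and let $K$ be the Koszul complex on a system of parameters. Then $K$ is isomorphic in the derived category to a complex $A$ of finite length modules concentrated in degrees $0,\dots,c$.
\end{lemma}

\begin{proof}
The homology of $K$ has finite length and lies in degrees $0,\dots,c$. Softly truncating a minimal injective resolution of $K$ gives a complex $Y\simeq K$ in those degrees, whose terms are $\m$-torsion but perhaps not finitely generated. By ascending induction, choose finitely generated submodules $A_j\subseteq Y_j$ that contain cycles generating $H_j(Y)$ and satisfy $\partial A_j=A_{j-1}\cap\partial Y_j$. The inclusion $A\subseteq Y$ is a quasi-isomorphism.
\end{proof}

Now suppose that $R$ is graded. The Hilbert series $H_N(t)$ of a nonzero module $N$ has order of pole $\dim N$ at $t=1$, and is nonzero there when $\dim N=0$. We set
\[e(N)=\lim_{t\to1}(1-t)^dH_N(t).\]
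This invariant is additive and nonnegative, and it vanishes exactly when $N=0$ or $\dim N<d$.

Let $G$ be a complex with $G_i=\bigoplus_jR(-j)^{b_{ij}}$ of finite rank and $G_i=0$ for $i<0$. We call $G$ \emph{admissible} if the least degree of a generator of $G_i$ tends to infinity and
\[P_G(t)=\sum_{i,j}(-1)^ib_{ij}t^j\]
is a rational function. The minimal resolution $F$ of a module $M$ is admissible, with $P_F=H_M/H_R$. If $Z$ has finite length, then $\Hom_R(G,Z)$ is finite-dimensional in each internal degree, and therefore
\begin{equation}\label{euler}
\sum_i(-1)^iH_{H^i(\Hom_R(G,Z))}(t)=P_G(t^{-1})H_Z(t)\qquad\text{in }\mathbb Z((t^{-1})).
\end{equation}

The next lemma is a form of \cite[Theorem 1]{ABS97}. We include a proof because we apply it to a complex that need not be a resolution.

\begin{lemma}\label{hilbert}
Let $G$ be admissible and let $N$ be a module. If $H^i(\Hom_R(G,N))=0$ for $i>0$, then $B=H^0(\Hom_R(G,N))$ has Hilbert series $P_G(t^{-1})H_N(t)$.
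\end{lemma}

\begin{proof}
Let $L$ be the Koszul complex on a homogeneous system of parameters $y_1,\dots,y_d$, and put $q(t)=\prod_a(1-t^{\deg y_a})$. The homology modules of $L\otimes_RN$ have finite length, and the alternating sum of their Hilbert series is $qH_N$. Filter $L\otimes_RN$ by soft truncations and apply \eqref{euler}. This shows that the corresponding alternating sum for $\Hom_R(G,L\otimes_RN)$ is $P_G(t^{-1})q(t)H_N(t)$. On the other hand,
\[\Hom_R(G,L\otimes_RN)\cong L\otimes_R\Hom_R(G,N)\simeq L\otimes_RB,\]
so the sum is also $qH_B$. Cancel $q$.
\end{proof}

\section{Auslander-Reiten Conjecture for Bounded Betti Numbers}\label{sectionbounded}

Throughout this section $R$ is local, $c=d-\depth R$, and $K$ and $A$ are as in Lemma~\ref{koszulmodel}. Fix an Artinian quotient $S=R/\m^u$, $u\ge1$, over which all the terms of $A$ are modules.

We will show that, in a bounded resolution, some syzygy behaves like a specialization of later ones, and that this is incompatible with the vanishing of self-extensions. The following lemma provides the specialization. It is essential that the index $p$ is chosen before the maps $\varphi$. The use of Witt coordinates goes back to Greenberg \cite{Gr61}.

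\begin{lemma}\label{recurrence}
Let $(x_i)_{i\in I}$ be a family of points of $S^n$ indexed by an infinite set $I\subseteq\mathbb N$. There is an index $p\in I$ with the following property. For any finite length $S$-modules $U,W$ and any $\varphi_0,\dots,\varphi_n\in\Hom_S(U,W)$, put
\[\varphi(x)=\varphi_0+x^{(1)}\varphi_1+\cdots+x^{(n)}\varphi_n\qquad\text{for }x=(x^{(1)},\dots,x^{(n)})\in S^n.\]
Then $\ell(\coker\varphi(x_i))\le\ell(\coker\varphi(x_p))$ for infinitely many $i\in I$.
\end{lemma}

\begin{proof}
There is a flat local extension $S\to S'$ such that $\m S'$ is the maximal ideal and the residue field is algebraically closed \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. It preserves lengths and cokernels, so we may assume that $k$ is algebraically closed.

By Cohen's structure theorem, $S$ is a finite algebra over a discrete valuation ring $(V,\pi)$ with residue field $k$. Here $V$ is either $k[[\pi]]$ or the ring of Witt vectors of $k$. In both cases an element of $V$ is a sequence of coordinates in $k$, and each coordinate of a sum or product is a polynomial in the coordinates of the arguments. Moreover, $\pi^aV$ is defined by the vanishing of the first $a$ coordinates.

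Choose generators $s_1,\dots,s_r$ of the $V$-module $S$ and an integer $v$ with $\pi^vS=0$. Every element of $S$ has the form $\sum_by_bs_b$, where all coordinates of $y_b\in V$ after the first $v$ are zero. This gives a surjection $z\mapsto x(z)$ from $k^{nrv}$ onto $S^n$. Choose $z_i$ with $x(z_i)=x_i$. The Zariski closures of the sets $\{z_i\mid i\in I,\ i\ge j\}$ form a descending chain, so they equal a fixed closed set $X$ for $j\gg0$. Choose $p\in I$ with $z_p\in X$.

Now let $\varphi$ be given. As a $V$-module, $\coker\varphi(x(z))$ is presented by a matrix whose entries are polynomials over $V$ in the $nr$ elements of $V$ specified by $z$. Its length is the least valuation of a minor whose size is the number of rows. Consequently
\[X_a=\{z\in k^{nrv}\mid\ell(\coker\varphi(x(z)))\ge a\}\]
is closed for every $a$. Take $a=\ell(\coker\varphi(x_p))+1$. If the assertion failed, then $z_i\in X_a$ for all large $i\in I$. This would give $z_p\in X\subseteq X_a$, which is false.
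\end{proof}

Next we show that $c+1$ consecutive Betti numbers control the following one.

\begin{lemma}\label{window}
There is a constant $C$ such that, for every module $M$ and every $n>d$,
\[\beta_n(M)\le C\bigl(\beta_{n-1}(M)+\cdots+\beta_{n-1-c}(M)\bigr),\]
where Betti numbers with negative index are zero.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of $M$. Since $H_0(A)\ne0$, there is a surjection of complexes $A\to k$; let $A'$ be its kernel. We have $H_n(A\otimes_RF)\cong H_n(K\otimes_RM)=0$ for $n>d$. Hence $H_n(k\otimes_RF)$ embeds in $H_{n-1}(A'\otimes_RF)$. The latter is a subquotient of $\bigoplus_{j=0}^cA'_j\otimes_RF_{n-1-j}$, so $C=\sum_j\ell(A_j)$ works.
\end{proof}

\begin{lemma}\label{shift}
Suppose $\Ext^{i>0}_R(M,R)=0$, and let $i\ge p\ge0$.
\begin{enumerate}
\item For every $n\ge1$ we have $\Ext^n_R(\Omega^iM,\Omega^pM)\cong\Ext^{n+i-p}_R(M,M)$.
\item If $i>p$ and $\Ext^{i-p}_R(M,M)=0$, then every homomorphism $\Omega^iM\to\Omega^pM$ has image in $\m\Omega^pM$.
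\end{enumerate}
\end{lemma}

\begin{proof}
The sequences $0\to\Omega^{j+1}M\to F_j\to\Omega^jM\to0$ give $\Ext^m_R(M,\Omega^pM)\cong\Ext^{m-p}_R(M,M)$ for $m>p$. Taking $m=n+i$ proves (1). In the situation of (2) we get $\Ext^i_R(M,\Omega^pM)=0$, so every homomorphism $\Omega^iM\to\Omega^pM$ extends to $F_{i-1}$. Since $\Omega^iM\subseteq\m F_{i-1}$, the claim follows.
\end{proof}

We can now prove Theorem~\ref{thm1intro}.

\begin{theorem}\label{boundedmain}
Suppose that $\Ext^{i>0}_R(M,R)=0$, and that $\Ext^i_R(M,M)=0$ for $1\le i\le d+1$ and for $i\gg0$. If the sequence $\beta_i(M)+\cdots+\beta_{i+c}(M)$ has a bounded subsequence, then $M$ is free.
\end{theorem}

\begin{proof}
Assume that $M$ is not free. A module of finite positive projective dimension $h$ has $\Ext^h_R(-,R)\ne0$. Hence all the syzygies $M_i=\Omega^iM$ are nonzero.

\emph{Choice of a syzygy.} By Lemma~\ref{window}, there is an infinite set $I$ of indices on which the tuple
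\[(\beta_i(M),\dots,\beta_{i+d+2}(M))\]
takes a constant value $(b_0,\dots,b_{d+2})$. Choose bases in the minimal resolution $F$ of $M$. For $i\in I$, let $x_i$ be the list of the images in $S$ of the entries of $\partial_{i+1},\dots,\partial_{i+d+2}$. These lists have the same length, so Lemma~\ref{recurrence} provides an index $p\in I$. Put $N=M_p$, and for $i\in I$ set
\[\lambda(i)=\ell\bigl(\Ext^1_R(M_i,K\otimes_R\m N)\bigr).\]

\emph{Semicontinuity.} We claim that
\begin{equation}\label{semicont}
\lambda(i)\le\lambda(p)\quad\text{for infinitely many }i\in I.
\end{equation}
Let $G$ be a minimal free resolution of $\m N$. The complex $A\otimes_RG\simeq K\otimes_R\m N$ consists of finite length $S$-modules and has no homology above degree $d$. Its soft truncation $Z$ at $d$ is thus a complex of finite length $S$-modules in degrees $0,\dots,d$, and $\lambda(i)=\ell(\Ext^1_R(M_i,Z))$. Note that although $Z$ depends on $p$, neither the ring $S$ nor the range of degrees does.

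Resolve $M_i$ by the part of $F$ in degrees at least $i$. Then $\Ext^1_R(M_i,Z)$ is the middle homology of a complex
\[C^0\xrightarrow{\ \delta^0(x_i)\ }C^1\xrightarrow{\ \delta^1(x_i)\ }C^2,\qquad C^n=\bigoplus_{j=0}^d\Hom_R(R^{b_{j+n}},Z_j).\]
The modules $C^n$ do not depend on $i\in I$, and the two maps are affine-linear functions of $x_i$. Moreover,
\[\lambda(i)=\ell(\coker\delta^0(x_i))+\ell(\coker\delta^1(x_i))-\ell(C^2).\]
Applying the defining property of $p$ to $\varphi=\delta^0\oplus\delta^1$ proves \eqref{semicont}.

\emph{Computation of $\lambda$.} Put $\overline N=N/\m N$. There is an exact sequence
\begin{multline}\label{les}
\Ext^0_R(M_i,K\otimes_RN)\xrightarrow{\ \rho_i\ }\Ext^0_R(M_i,K\otimes_R\overline N)\\
\longrightarrow\Ext^1_R(M_i,K\otimes_R\m N)\longrightarrow\Ext^1_R(M_i,K\otimes_RN).
\end{multline}
The differential of $K\otimes_R\overline N$ is zero. So the second term is $\bigoplus_{j=0}^d\Ext^j_R(M_i,\overline N)^{\binom dj}$, and its length
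\[\lambda_0=b_0\sum_{j=0}^d\binom djb_j\]
is independent of $i\in I$. The inclusion $N=K_0\otimes_RN\subseteq K\otimes_RN$ induces a map
\[\iota_i\colon\Hom_R(M_i,N)\to\Ext^0_R(M_i,K\otimes_RN).\]
The composite $\rho_i\iota_i$ is reduction modulo $\m N$, with values in the summand $\Hom_R(M_i,\overline N)$. We also use that $K\otimes_RN$ has a filtration starting with $N$, whose remaining factors are sums of copies of $\Sigma^jN$ for $1\le j\le d$.

First let $i=p$. By Lemma~\ref{shift}(1), $\Ext^n_R(N,N)=0$ for $1\le n\le d+1$. The filtration then shows that the last term of \eqref{les} is zero. Since $\rho_p\iota_p(\mathrm{id}_N)\ne0$, we obtain $\lambda(p)<\lambda_0$.

Now let $i\in I$ be large. By Lemma~\ref{shift}(1), $\Ext^n_R(M_i,N)=0$ for all $n\ge1$. The filtration shows that $\iota_i$ is surjective and that the last term of \eqref{les} is again zero. Lemma~\ref{shift}(2) gives $\rho_i\iota_i=0$, so $\rho_i=0$ and $\lambda(i)=\lambda_0$.

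Thus $\lambda(i)>\lambda(p)$ for all large $i\in I$, contradicting \eqref{semicont}.
\end{proof}

Theorem~\ref{boundedintro} follows immediately, since $c=0$ when $R$ is Cohen-Macaulay.

\begin{remark}
Theorem~\ref{boundedmain} allows $\Ext^i_R(M,M)$ to be nonzero in finitely many degrees beyond $d+1$. We do not know whether the vanishing in degrees $1,\dots,d+1$ can be omitted. It cannot be omitted for finite-dimensional algebras: Schulz \cite{Sc86} found nonprojective modules over a local self-injective algebra with constant Betti numbers and no self-extensions in degrees at least two.
\end{remark}

\section{Auslander-Reiten Conjecture in Rank One}\label{sectionrank}

Let $F$ be the minimal resolution of a module $M$, and let $\sigma$ be the involution
\[a\otimes b\mapsto(-1)^{|a||b|}b\otimes a\]
of $F\otimes_RF$. It induces involutions on $\Hom_R(F\otimes_RF,M)$ and on its zeroth cohomology $\Hom_R(M\otimes_RM,M)$. The following lemma needs no grading. It adapts the symmetry argument used for canonical modules in \cite{ABS05,HH05}.

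\begin{lemma}\label{swap}
Let $M$ be a semidualizing module with $\Ext^{i>0}_R(M,R)=0$. Then the only cohomology of $\Hom_R(F\otimes_RF,M)$ is $B=\Hom_R(M\otimes_RM,M)\cong M^*$. If $\sigma$ acts as the identity on $B$, then $M$ is free.
\end{lemma}

\begin{proof}
The homothety $R\to\Hom_R(F,M)$ is a quasi-isomorphism, so
\[\Hom_R(F\otimes_RF,M)\cong\Hom_R(F,\Hom_R(F,M))\simeq\Hom_R(F,R)\simeq M^*.\]
Suppose that $\sigma$ is the identity on $B$. The complex has no other cohomology, so $\sigma$ is its identity morphism in the derived category. Hence $\sigma$ acts trivially on the cohomology of
\[\RHom_R\bigl(k,\Hom_R(F\otimes_RF,M)\bigr)\simeq\RHom_R\bigl(F\otimes_RF,\RHom_R(k,M)\bigr).\]
Put $h=\depth M$ and $\overline M=M/\m M$. The $h$th cohomology of the right side is naturally
\[\Hom_k\bigl(\overline M\otimes_k\overline M,\ \Ext^h_R(k,M)\bigr),\]
and $\Ext^h_R(k,M)\ne0$. So interchanging the factors of $\overline M\otimes_k\overline M$ is the identity, which forces $\dim_k\overline M=1$. Thus $M$ is cyclic and faithful, hence free.
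\end{proof}

For the rest of the section $R$ is graded and satisfies $(S_2)$. Then $R$ has no embedded primes, and it is equidimensional by Hartshorne's connectedness theorem \cite{Ha62}. In particular, $\height\p+\dim R/\p=d$ for every prime $\p$, and every nonzero torsion-free module has dimension $d$.

\begin{theorem}\label{semidual}
Let $M\ne0$ be torsion-free with $e(M)\le e(R/\Ann M)$. If $\Ext^{i>0}_R(M,M)=0$, then $e(M)=e(R)$ and $M$ is semidualizing.
\end{theorem}

\begin{proof}
Put $E=\Hom_R(M,M)$ and $P=H_M/H_R$. The function $P$ is regular at $t=1$, with value $r=e(M)/e(R)>0$. By Lemma~\ref{hilbert},
\begin{equation}\label{HE}
H_E(t)=P(t)P(t^{-1})H_R(t).
\end{equation}
Since $R/\Ann M$ embeds in $E$, we have
\[r^2e(R)=e(E)\ge e(R/\Ann M)\ge e(M)=re(R),\]
so $r\ge1$. Also $e(M)\le e(R/\Ann M)\le e(R)$, so $r=1$ and $e(\Ann M)=0$. The ideal $\Ann M$ is torsion-free, and is therefore zero. We may thus regard $R$ as a submodule of $E$.

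The function $P(t)P(t^{-1})-1$ and its derivative both vanish at $t=1$. By \eqref{HE}, the module $E/R$ is zero or has dimension at most $d-2$. Suppose $\p\in\Ass(E/R)$. Then $\height\p\ge2$, so $\depth R_\p\ge2$. As $E$ is torsion-free, $\depth E_\p\ge1$. The depth lemma gives $\depth(E/R)_\p\ge1$, a contradiction. Hence $E=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2intro}]
We may assume $M\ne0$. By Theorem~\ref{semidual}, $M$ is semidualizing and $P=H_M/H_R$ satisfies $P(1)=1$. We verify that $\sigma$ is the identity on the module $B$ of Lemma~\ref{swap}. Note that $B\cong M^*$ is torsion-free.

Suppose first that $M$ is generically free. For $\p\in\Ass R$, the free module $M_\p$ has endomorphism ring $R_\p$, so it has rank one. Thus $\sigma$ is the identity on $B_\p$. Since $B$ embeds in $\bigoplus_{\p\in\Ass R}B_\p$, it is the identity on $B$.

Suppose instead that $\chr k\ne2$. Write $F\otimes_RF=G^+\oplus G^-$ as the sum of the eigencomplexes of $\sigma$, and write $B=B^+\oplus B^-$ accordingly. Fix a homogeneous basis of $F$. Each unordered pair of distinct basis elements contributes one generator to $G^+$ and one to $G^-$. For a basis element $f\in F_i$, the tensor $f\otimes f$ has homological degree $2i$ and eigenvalue $(-1)^i$. It follows that
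\[P_{G^+}(t)+P_{G^-}(t)=P(t)^2,\qquad P_{G^+}(t)-P_{G^-}(t)=P(t^2).\]
So $G^-$ is admissible, and $P_{G^-}(1)=\frac12(P(1)^2-P(1))=0$.

The complex $\Hom_R(G^-,M)$ is a direct summand of $\Hom_R(F\otimes_RF,M)$, so its only cohomology is $B^-$. Lemma~\ref{hilbert} gives $e(B^-)=P_{G^-}(1)e(M)=0$. Since $B^-$ is torsion-free, it is zero, as required.
\end{proof}

\begin{theorem}\label{idealcor}
Let $R$ be a positively graded $(S_2)$ algebra over a field $k$, and let $M$ be a graded module with $\Ext^{i>0}_R(M,M\oplus R)=0$. Then $M$ is free in each of the following cases.
\begin{enumerate}
\item $R$ is reduced and $M$ is a homogeneous ideal.
\item $M$ is a homogeneous ideal containing a nonzerodivisor.
\item $M$ is semidualizing and $\chr k\ne2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) and (2), $M$ is torsion-free, and $M_\p$ is $0$ or $R_\p$ at each minimal prime $\p$. So $M$ is generically free. It also has the same length as $R/\Ann M$ at each minimal prime, whence $e(M)=e(R/\Ann M)$.

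In (3), $M$ is faithful and $\Ass M=\Ass\Hom_R(M,M)=\Ass R$. Formula \eqref{HE}, which uses only the vanishing of self-extensions, gives $e(M)=e(R)$. In each case Theorem~\ref{thm2intro} applies.
\end{proof}

\section{Finitely Many Self-Extensions}\label{sectionfinite}

Lyle's proof in \cite{Ly26} compares the Hilbert series of $M^*\otimes_RM$ and $\Hom_R(M,M)$ through the natural map
\[\epsilon\colon M^*\otimes_RM\to\Hom_R(M,M).\]
This map is surjective exactly when $M$ is projective. We follow his strategy, but determine the Hilbert series of $\Hom_R(M,M)$ from an initial part of the resolution.

We also use a theorem of Araya \cite{Ar09}. It states that over a Gorenstein local ring of dimension $h\ge2$, a maximal Cohen-Macaulay module $N$ that is free on the punctured spectrum and has $\Ext^{h-1}(N,N)=0$ is free.

\begin{proof}[Proof of Theorem~\ref{thm3intro}]
Put $n=2g+2s+d$ and $E=\Hom_R(M,M)$. Let $y_1,\dots,y_d$ be the given system of parameters, and let bars denote reduction modulo these elements. They form a regular sequence on $R$ and on $M$, so $P=H_M/H_R=H_{\overline M}/H_{\overline R}$.

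Factor out the $y_a$ one at a time in the second argument of $\Ext_R(M,-)$. The long exact sequences show that $y_1,\dots,y_d$ is $E$-regular, that $\Hom_R(M,\overline M)\cong\overline E$, and that $\Ext^i_R(M,\overline M)=0$ for $1\le i\le n-d$. In particular, $E$ is maximal Cohen-Macaulay.

The module $\overline M$ is concentrated in degrees between $0$ and $g+s$. The $i$th term of the minimal resolution of $M$ is generated in degrees at least $i$. Thus, for $i>n-d$, the module $\Ext^i_R(M,\overline M)$ is concentrated in degrees at most $g+s-i\le-g-s-1$. By \eqref{euler}, the series $P(t^{-1})H_{\overline M}(t)-H_{\overline E}(t)$ has terms only in degrees less than $-g-s$. Multiplying by $H_{\overline R}(t^{-1})$, we see that the same is true of
\[H_{\overline M}(t^{-1})H_{\overline M}(t)-H_{\overline R}(t^{-1})H_{\overline E}(t).\]
But $\overline E$ lies in degrees at least $-g$, so both products have terms only in degrees at least $-g-s$. The difference is therefore zero, and
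\[H_E(t)=P(t)P(t^{-1})H_R(t).\]
Since $R$ is Gorenstein, $\Ext^{i>0}_R(E,R)=0$. Lemma~\ref{hilbert} now gives $H_{E^*}=H_E$.

Put $X=M^*\otimes_RM$. The modules $M$ and $E$ are reflexive, so $X^*\cong\Hom_R(M,M^{**})\cong E$, and $\epsilon$ factors through a degree zero map
\[\epsilon^{**}\colon X^{**}\cong E^*\longrightarrow E.\]
This map is an isomorphism at the minimal primes, because $M$ is generically free. Its source is torsion-free, so it is injective. It is then bijective, by the equality of Hilbert series.

Let $\p$ have height at most one. Over the Gorenstein ring $R_\p$, the quotient of $X_\p$ by its torsion is reflexive, so $X_\p\to X^{**}_\p$ is surjective. Hence $\epsilon_\p$ is surjective and $M_\p$ is free.

If $M$ were not free, a minimal prime of its nonfree locus would have height $h$ with $2\le h\le d$. Araya's theorem, applied at that prime, would give $\Ext^{h-1}_R(M,M)\ne0$. This is impossible, since $1\le h-1\le n$.
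\end{proof}

\begin{remark}
Over a Gorenstein ring, $\Ext^{i>0}_R(M,R)=0$ means that $M$ is maximal Cohen-Macaulay, and over a reduced ring every module is generically free. So, after a shift of degrees, Theorem~\ref{thm3intro} contains \cite[Theorem 1.2]{Ly26}. We do not know whether the bound can be made independent of $g$.
\end{remark}

\end{document}
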